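\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\P{{\sf P}}
\def\Q{{\sf Q}}
\def\K{{\sf K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of Montenegro's bounds for walks on a directed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Montenegro bounded the total variation distance, the moduli of the complex eigenvalues and the spectral gap of a finite Markov chain in terms of its expansion, assuming neither reversibility nor laziness. We give a short, self-contained proof with the same constants. The distance and eigenvalue bounds both come from the contraction of one norm. The trigonometric inequality behind the sharp rate, previously proved through an analysis of third derivatives, follows from a sum-to-product formula and concavity.
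\end{abstract}

\section{Introduction}

A random walk with no holding probability can mix slowly for two reasons: it may be trapped in a set, or it may be passed along a sequence of sets of equal size. Montenegro \cite{Mon} showed that a single expansion quantity controls both obstructions, with a rate that is exact for odd cycles. This note gives a simpler proof of his main theorem, \cite[Theorem 3.1]{Mon}, which is Theorem \ref{thm:general} below. Numbering and comparisons refer to the arXiv version of \cite{Mon}.

The motivating examples are walks on an Eulerian graph, meaning a strongly connected directed graph in which in-degree equals out-degree at every vertex. Let it have $n\geq2$ vertices, $m$ edges and maximum out-degree $d$. The simple random walk follows a uniformly chosen outgoing edge. The max-degree walk follows each outgoing edge with probability $1/d$, and holds with the remaining probability. For either walk, write $\pi$ for the stationary distribution, $D(t)$ for the worst total variation distance from $\pi$ after $t$ steps, $\lambda_i$ for any eigenvalue other than $1$, and $N(A)$ for the set of states reachable from $A$ in one step. The expansion condition is
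\begin{equation}\label{eqn:expansion}
\pi(N(A)\setminus v)\geq\pi(A)\qquad\text{for every vertex $v$ and every set $A$ with $0<\pi(A)\leq1/2$.}
\end{equation}
When $\pi$ is uniform it says that $|N(A)|>|A|$ for these sets.

\begin{corollary}[Montenegro]\label{cor:simple}
If the simple random walk satisfies \eqref{eqn:expansion}, then
$$
|\lambda_i|\leq\cos\frac{2\pi}{m},\qquad D(t)\leq\Big(1-\frac2m\Big)\Big(\cos\frac{2\pi}{m}\Big)^t.
$$
\end{corollary}

\begin{corollary}[Montenegro]\label{cor:max}
If the max-degree walk satisfies \eqref{eqn:expansion}, then
$$
|\lambda_i|\leq1-\frac2d\Big(1-\cos\frac\pi n\Big),\qquad
D(t)\leq\Big(1-\frac1n\Big)\Big(1-\frac2d\Big(1-\cos\frac\pi n\Big)\Big)^t.
$$
\end{corollary}

The only earlier proof of the general theorem known to us is the original one. It imports three results: a total variation bound for the evolving set process \cite{MonDual}, a lower bound on that distance in terms of complex eigenvalues \cite{MonEig}, and a majorization lemma \cite{MonDual}. Its hardest step is a trigonometric inequality in three parameters. This is reduced, by optimization and a case distinction, to a two-variable inequality for $(\sin x)/x$, which is then settled through the sign of a third partial derivative.

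Here the first two imported results give way to a one-line norm estimate, and the third to a chord bound and Jensen's inequality. The main new point is the proof of the trigonometric inequality, Lemma \ref{lem:trig}. The difficulty in that lemma is that one angle may leave the interval on which the cosine is concave. Averaging it with the other angle brings it back, so that neither cases nor derivatives are needed.

Several ingredients are borrowed. The level sets $A_u$ are those of Morris and Peres \cite{MP}. The sine weight, the two extremal configurations behind our two estimates, the inequality in Lemma \ref{lem:trig}, and the passage to a lazy chain for the spectral gap all come from \cite{Mon}; see also \cite{MonSharp}. Propagating a concave bound on the mass of sets is the method of Lov\'asz and Simonovits \cite{LS}. Chan, Kwok and Lau \cite{CKL} combined it with level sets and Jensen's inequality for non-lazy walks on undirected graphs, using a square root weight and obtaining rates up to constant factors. Jensen's inequality is also noted as an alternative to majorization in \cite{MonDual}. Bounding eigenvalues by a norm on mean-zero vectors is the principle of ergodicity coefficients \cite{Sen}. For uniform $\pi$ the spectral gap bound goes back to Fiedler \cite{Fie}.

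Section \ref{sec:review} fixes notation and proves the norm estimate. Section \ref{sec:general} states and proves the main theorem, and Section \ref{sec:distances} records what the same argument gives in $L^2$ and $L^\infty$. The trigonometric inequality is in the Appendix. No result from the references is used in the proofs.

\section{Review of Mixing and Level Sets}\label{sec:review}

Throughout, $\P$ is an irreducible transition matrix on a finite set $V$ with $|V|\geq2$. Its stationary distribution is $\pi$, and $\pi_*=\min_x\pi(x)$. As a numerical factor or a limit of integration, $\pi$ is the usual constant. Put
$$
\Q(A,B)=\sum_{x\in A,\,y\in B}\pi(x)\P(x,y),\qquad
D(t)=\max_{x\in V,\,B\subseteq V}|\P^t(x,B)-\pi(B)|,
$$
and $\tau(\epsilon)=\min\{t:D(t)\leq\epsilon\}$. The time reversal is $\P^*(x,y)=\pi(y)\P(y,x)/\pi(x)$. The spectral gap $\lambda$ is one minus the second largest eigenvalue of $(\P+\P^*)/2$.

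Call a set $A$ \emph{small} if $0<\pi(A)\leq1/2$. Let $s(a)=\sin(\pi a)$. This function is concave on $[0,1]$ and vanishes at $0$, so $s(a)/a$ decreases on $(0,1]$.

For $f:V\to\mathbb C$ write $f[A]=\sum_{x\in A}\pi(x)f(x)$ and $\P f(x)=\sum_y\P(x,y)f(y)$. Given $A\subseteq V$, define
$$
g_A(y)=\frac{\Q(A,y)}{\pi(y)}\in[0,1],\qquad A_u=\{y:g_A(y)\geq u\}\quad(0\leq u\leq1).
$$
A state $y$ lies in $A_u$ for an interval of $u$ of length $g_A(y)$. Hence
\begin{equation}\label{eqn:layers}
(\P f)[A]=\sum_y\pi(y)g_A(y)f(y)=\int_0^1f[A_u]\,du.
\end{equation}
Taking $f=1$ gives $\int_0^1\pi(A_u)\,du=\pi(A)$.

\begin{lemma}\label{lem:norm}
Suppose that every small set $A$ satisfies
\begin{equation}\label{eqn:step}
\int_0^1s(\pi(A_u))\,du\leq\rho\,s(\pi(A)).
\end{equation}
Then $|\lambda_i|\leq\rho$ for every eigenvalue $\lambda_i\neq1$ of $\P$, and $D(t)\leq(1-\pi_*)\rho^t$ for all $t\geq0$.
\end{lemma}

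\begin{proof}
The functions with $f[V]=0$ form a space preserved by $\P$. On it put
$$
\|f\|=\max_{A\text{ small}}\frac{|f[A]|}{s(\pi(A))}.
$$
Neither $|f[A]|$ nor $s(\pi(A))$ changes when $A$ is replaced by $A^c$. So $|f[A]|\leq\|f\|\,s(\pi(A))$ for \emph{all} $A\subseteq V$, and singletons show that $\|\cdot\|$ is a norm. For small $A$, \eqref{eqn:layers} and \eqref{eqn:step} give
$$
|(\P f)[A]|\leq\|f\|\int_0^1s(\pi(A_u))\,du\leq\rho\,\|f\|\,s(\pi(A)).
$$
Thus $\|\P f\|\leq\rho\|f\|$. An eigenfunction for $\lambda_i\neq1$ has $f[V]=0$, so $|\lambda_i|\leq\rho$.

For the constant $1-\pi_*$, observe that
$$
\frac{s(a)}{a(1-a)}=\frac{s(a)}a+\frac{s(1-a)}{1-a}
=2\int_0^\pi\cos\frac\theta2\,\cos\big((\tfrac12-a)\theta\big)\,d\theta
$$
increases on $(0,1/2]$, because the integrand does. Suppose that $|f[A]|\leq\pi(A)\pi(A^c)$ for all $A$. Then $\|f\|\leq\pi_*(1-\pi_*)/s(\pi_*)$, and therefore
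\begin{equation}\label{eqn:pointwise}
|\P^tf(x)|\leq\frac{s(\pi(x))}{\pi(x)}\,\|\P^tf\|\leq\frac{s(\pi_*)}{\pi_*}\,\rho^t\|f\|\leq(1-\pi_*)\rho^t.
\end{equation}
This applies to $f=\mathbf 1_B-\pi(B)$, since $f[A]=\pi(A^c)\pi(A\cap B)-\pi(A)\pi(A^c\cap B)$ is a difference of two numbers in $[0,\pi(A)\pi(A^c)]$. For this function $\P^tf(x)=\P^t(x,B)-\pi(B)$.
\end{proof}

\section{General random walks}\label{sec:general}

Montenegro measures the expansion of $A$ by the least flow from $A$ into a set of mass $\pi(A^c)$. One vertex may be used fractionally, and the flow into each vertex is capped at half its mass. Precisely, let $\hat\Q(A,y)=\min\{\Q(A,y),\pi(y)/2\}$ and
$$
\hat\Psi(A)=\min_{\substack{B\subseteq V,\ v\in V\\ \pi(B)\leq\pi(A^c)<\pi(B\cup v)}}
\Big(\sum_{y\in B}\hat\Q(A,y)+\frac{\pi(A^c)-\pi(B)}{\pi(v)}\,\hat\Q(A,v)\Big).
$$
The theorem involves three minima:
$$
\hat\Psi_{min}=\min_{A\text{ small}}\hat\Psi(A),\qquad
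\Delta_{min}=\min_{\pi(A)\neq\pi(B)}|\pi(A)-\pi(B)|,\qquad
\Q_{min}=\min_{\emptyset\neq A\subsetneq V}\Q(A,A^c).
$$

\begin{theorem}[Montenegro]\label{thm:general}
Let $\rho=\min\{\rho_1,\rho_2\}$, where
$$
\rho_1=1-\frac{2\hat\Psi_{min}}{\Delta_{min}}\big(1-\cos(\pi\Delta_{min})\big),\qquad
\rho_2=\cos(2\pi\hat\Psi_{min}).
$$
Then, for every $t\geq0$ and every complex eigenvalue $\lambda_i\neq1$ of $\P$,
$$
D(t)\leq(1-\pi_*)\rho^t,\qquad|\lambda_i|\leq\rho,\qquad
\lambda\geq\frac{2\Q_{min}}{\pi_*}\big(1-\cos(\pi\,\pi_*)\big).
$$
In particular, if $0<\rho<1$ and $0<\epsilon\leq1-\pi_*$, then
$$
\tau(\epsilon)\leq\Big\lceil\frac1{-\log\rho}\,\log\frac{1-\pi_*}\epsilon\Big\rceil.
$$
\end{theorem}

In \cite{Mon} the rate is written as $1-2\frac{\hat A_{min}}{\Delta_{min}}(1-\cos(2\pi\hat A_{max}))$, where $\hat A_{min}$ and $\hat A_{max}$ are the smaller and the larger of $\hat\Psi_{min}$ and $\Delta_{min}/2$. This equals $\rho_1$ if $\hat\Psi_{min}\leq\Delta_{min}/2$ and $\rho_2$ otherwise, so the statement above contains the original one. The rounding of the mixing time is not displayed in \cite{Mon}, but Example \ref{ex:cycle} shows that it has to be understood there.

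\begin{proof}[Proof of Corollaries \ref{cor:simple} and \ref{cor:max}]
Let $A$ be small, and let $B,v$ be as in the definition of $\hat\Psi(A)$. Since $\pi(B^c\setminus v)<\pi(A)$, condition \eqref{eqn:expansion} gives a state $y\in B\cap N(A)$, and $\hat\Psi(A)\geq\min\{\Q(A,y),\pi(y)/2\}$.

For the simple walk $\pi(x)=\deg(x)/m$ and $\Q(A,y)\geq1/m$. A vertex of degree one would violate \eqref{eqn:expansion}, so $\pi_*\geq2/m$. Hence $1/m\leq\hat\Psi_{min}\leq1/2$, and $\rho_2\leq\cos(2\pi/m)$.

For the max-degree walk $\pi$ is uniform, $\Delta_{min}=1/n$ and $\Q(A,y)\geq1/(nd)$. Also $d\geq2$ by \eqref{eqn:expansion}. Hence $\hat\Psi_{min}\geq1/(nd)$, and $\rho_1\leq1-\frac2d(1-\cos\frac\pi n)$.
\end{proof}

Two examples explain the form of the statement.

\begin{example}\label{ex:cycle}
The simple walk on an undirected cycle of odd length $n$ has $m=2n$ and the eigenvalue $-\cos(\pi/n)$, so the rate is exact, as noted in \cite{Mon}. On the triangle $\rho=1/2$ and $D(t)=\frac23\,2^{-t}$, so the distance bound is an equality for every $t$. There $\tau(1/2)=1$, while the unrounded expression is $\log_2(4/3)<1$.
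\end{example}

\begin{example}
The cap in $\hat\Q$ cannot be dropped. On $V=\{0,1\}$ take $\P(0,1)=1$ and $\P(1,0)=3/5$. Then $\pi=(3/8,5/8)$, and the second eigenvalue is $-3/5$. Without the cap $\hat\Psi_{min}$ would be $3/20$, and $\cos(3\pi/10)<3/5$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We verify \eqref{eqn:step} with $\rho_1$ and with $\rho_2$. Fix a small set $A$ and put
$$
a=\pi(A),\qquad Y(u)=\pi(A_u)-a,\qquad Y^\pm=\max\{\pm Y,0\},\qquad c=\int_0^{1/2}Y^+\,du.
$$
The function $Y$ is non-increasing with integral zero, and $a+Y$ takes values in $[0,1]$.

First we compare $c$ with the flow. List the states in non-decreasing order of $g_A$, and let the measure $\nu$ consist of the first $1-a$ of the mass of $\pi$ in this order. It is made up of an initial segment $B$ and a proper fraction, possibly zero, of the next state $v$. This pair is allowed in the definition of $\hat\Psi(A)$. Each $A_u$ is a final segment of the list, so $\nu(A_u)=Y^+(u)$. Therefore
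\begin{equation}\label{eqn:area}
\hat\Psi_{min}\leq\sum_y\nu(y)\min\{g_A(y),\tfrac12\}=\int_0^{1/2}\nu(A_u)\,du=c\leq\tfrac12.
\end{equation}

\medskip\noindent\emph{The rate $\rho_1$.}
Suppose that $0<\delta\leq a$ and that $|Y|\geq\delta$ wherever $Y\neq0$. Then $a\pm\delta\in[0,1]$. A concave function lies below the extension of any of its chords, so
$$
s(a+Y)\leq s(a)+\frac{s(a+\delta)-s(a)}\delta\,Y^++\frac{s(a-\delta)-s(a)}\delta\,Y^-.
$$
Integrate, using $\int_0^1Y^-=\int_0^1Y^+$ and $s(a+\delta)+s(a-\delta)=2s(a)\cos(\pi\delta)$:
\begin{equation}\label{eqn:chord}
\int_0^1s(a+Y)\,du\leq s(a)\Big(1-\frac{2(1-\cos(\pi\delta))}\delta\int_0^1Y^+\,du\Big).
\end{equation}
The choice $\delta=\Delta_{min}$ is allowed by the definition of $\Delta_{min}$. With \eqref{eqn:area} it gives \eqref{eqn:step} for $\rho_1$.

\medskip\noindent\emph{The rate $\rho_2$.}
We may assume $\hat\Psi_{min}>0$, since otherwise $\rho_2=\rho_1$. Then $c>0$, so $b=\sup\{u\leq1/2:Y(u)>0\}$ lies in $(0,1/2]$, and $\int_0^bY=c=-\int_b^1Y$. The averages of $a+Y$ over $[0,b]$ and $[b,1]$ are therefore $a+p$ and $a-q$, where $p=c/b$ and $q=c/(1-b)$. Both averages lie in $[0,1]$, so $p+q\leq1$. Jensen's inequality on each interval, followed by Lemma \ref{lem:trig} and \eqref{eqn:area}, gives
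$$
\int_0^1s(a+Y)\,du\leq b\,s(a+p)+(1-b)\,s(a-q)\leq s(a)\cos(2\pi c)\leq\rho_2\,s(a).
$$
Lemma \ref{lem:norm} now yields the bounds on $D(t)$ and $|\lambda_i|$, and hence the bound on $\tau(\epsilon)$.

\medskip\noindent\emph{The spectral gap.}
The chain $\K=\frac12{\rm I}+\frac14(\P+\P^*)$ is irreducible, has stationary distribution $\pi$, and has the eigenvalue $1-\lambda/2\neq1$. Form $g_A$, $A_u$ and $Y$ for $\K$. Now $g_A\geq1/2$ on $A$ and $g_A\leq1/2$ off $A$, so each $A_u$ contains $A$ or is contained in it. Hence \eqref{eqn:chord} applies with $\delta=\pi_*$, and
$$
\int_0^1Y^+\,du=\int_0^1\pi(A_u\setminus A)\,du=\sum_{y\notin A}\pi(y)g_A(y)
=\frac{\Q(A,A^c)+\Q(A^c,A)}4\geq\frac{\Q_{min}}2,
$$
where $\Q$ is still the flow of $\P$. Lemma \ref{lem:norm} for $\K$ gives $1-\lambda/2\leq1-\frac{\Q_{min}}{\pi_*}(1-\cos(\pi\,\pi_*))$.
\end{proof}

\section{Other distances}\label{sec:distances}

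The same rate holds in $L^2(\pi)$ and $L^\infty$, as was also observed in \cite[Section 4]{Mon}.

\begin{corollary}
With $\rho$ as in Theorem \ref{thm:general}, for all $x\in V$ and $t\geq0$,
$$
\Big\|\frac{\P^t(x,\cdot)}\pi-1\Big\|_{2,\pi}\leq\sqrt{\frac{1-\pi_*}{\pi_*}}\;\rho^t,\qquad
\Big\|\frac{\P^t(x,\cdot)}\pi-1\Big\|_\infty\leq\frac{1-\pi_*}{\pi_*}\,\rho^t.
$$
\end{corollary}

\begin{proof}
The first distance is the maximum of $|\P^tf(x)|$ over functions with $f[V]=0$ and $\|f\|_{2,\pi}=1$. For such $f$, Cauchy--Schwarz gives $|f[A]|\leq\sqrt{\pi(A)\pi(A^c)}$, so \eqref{eqn:pointwise} applies to $\sqrt{\pi_*(1-\pi_*)}\,f$. The second distance is at most $D(t)/\pi_*$.
\end{proof}

That section of \cite{Mon} also contains refinements for large $\epsilon$. They are separate from the main theorem, and we do not treat them.

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

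It remains to prove the inequality used for the rate $\rho_2$. The argument below replaces both lemmas in the Appendix of \cite{Mon}.

\begin{lemma}\label{lem:trig}
Let $a,b\in(0,1/2]$, and let $p,q>0$ satisfy $p+q\leq1$ and $bp=(1-b)q=c$. Then
$$
b\,s(a+p)+(1-b)\,s(a-q)\leq s(a)\cos(2\pi c).
$$
\end{lemma}

\begin{proof}
By the addition formula the left side equals
$$
s(a)\big[b\cos(\pi p)+(1-b)\cos(\pi q)\big]+c\,\cos(\pi a)\Big[\frac{s(p)}p-\frac{s(q)}q\Big].
$$
The second term is at most zero, because $q\leq p\leq1$ and $a\leq1/2$. For the first, put $r=(p+q)/2$, so that $q\leq r\leq1/2$. Then
$$
\cos(\pi p)+\cos(\pi q)=2\cos(\pi r)\cos\frac{\pi(p-q)}2\leq2\cos(\pi r).
$$
Since $x\mapsto\cos(\pi x)$ is concave on $[0,1/2]$ and $2br+(1-2b)q=bp+(1-b)q=2c$,
\[
b\cos(\pi p)+(1-b)\cos(\pi q)\leq2b\cos(\pi r)+(1-2b)\cos(\pi q)\leq\cos(2\pi c).\qedhere
\]
\end{proof}

\end{document}
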